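\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Var}{Var}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\eps}{\varepsilon}

\title[]{Transient insensitivity of Erlang models\\ with general service times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the Erlang loss model, in loss networks and in symmetric queues, the stationary distribution depends on the service times only through their means. We prove a time-dependent counterpart of this insensitivity property. For all multi-class systems of birth-death type, the Laplace transforms of return probabilities, autocovariances and first passage times from stationarity lie between those of the exponential model run at two constant speeds. The speeds are explicit and depend only on the service time distributions. We also bound the relaxation rate in terms of the spectral gap of the exponential model. In particular, the $M/G/m/m$ system converges to Erlang's formula at an exponential rate that is uniform in $m$ and in the load if and only if $G$ has an exponential moment and satisfies Cram\'er's condition. Corresponding upper bounds are obtained for networks with routing.
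\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Telephone links, call centers and hospital wards are commonly dimensioned with formulas that hold for exponential service times, although the observed durations are seldom exponential. The usual justification is insensitivity. In the Erlang loss model, and more generally in loss networks, processor sharing systems and symmetric queues, the stationary distribution of the number of customers depends on the service times through their means alone \cite{BP,Kelly,Sch,Sev,Zach}. This principle does not say how long a system takes to become congested, or to approach its steady state. Yet these times decide whether a stationary formula is relevant over a working day.

With exponential service times such questions concern a birth-death process, and much is known. Knessl and van Leeuwaarden \cite{KvL} found the Laplace transforms of the transient distribution and of first passage times for the Erlang A model, including the $M/M/\infty$, $M/M/m$ and $M/M/m/m$ queues. Rates of convergence for these models are studied in \cite{FRT,GG,vLK}. For general service times, Sevastyanov \cite{Sev} proved that the loss model converges to Erlang's formula, without a rate. Veretennikov \cite{Ver} and Zverkina \cite{Zve} obtained polynomial rates for related single-class systems under assumptions on the hazard rate of the service time. Davis, Massey and Whitt \cite{DMW} showed that insensitivity is lost when the arrival rate varies in time. Kella, Zwart and Boxma \cite{KZB} and Fralix and Zwart \cite{FZ} showed that the transient distribution of an initially empty symmetric $M/G/1$ queue does not depend on the discipline, although it does depend on $G$. We know of no earlier result that limits the dependence on $G$ uniformly over systems.

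We show that this dependence amounts to at most a bounded change of time scale. Let the service time $S$ have mean $1$, variance $c^2$ and transform $\hG(z)=Ee^{-zS}$, and put
\begin{equation}\label{Z}
Z(z)=\frac{1}{1-\hG(z)}-\frac1z,\qquad
\kappa_-=\inf_{\Ree z>0}\Ree Z(z),\qquad
\frac1{\kappa_+}=\inf_{\Ree z>0}\Ree\frac1{Z(z)} .
\end{equation}
Thus $Z$ is the transform of the renewal measure minus Lebesgue measure. Let $\tau$ be the time that an insensitive system of birth-death type, started in its stationary law, needs to reach a given set of occupancies. Let $\tau^{\exp}$ be the same time under exponential service. One consequence of our main theorem is that
\begin{equation}\label{intro}
\kappa_-\,E\tau^{\exp}\le E\tau\le\kappa_+\,E\tau^{\exp},
\end{equation}
whatever the set, the number of classes and servers, the load, and the state dependence of the rates. We always have $\kappa_-\ge\frac12$. The constant $\kappa_+$ is finite exactly when $c^2<\infty$ and Cram\'er's condition holds, as is the case for the lognormal, gamma, Weibull and uniform distributions. For mixtures of exponentials, $\kappa_-=1$ and $\kappa_+=(1+c^2)/2$, the Pollaczek--Khinchine factor. Formulas such as those in \cite{KvL} therefore give two-sided bounds for systems that have no tractable Markov description. The same method determines for which $G$ Sevastyanov's theorem holds with a uniform exponential rate.

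The difficulty is that a system with general service times is usually not reversible once residual service times are part of the state, and its Dirichlet form may be degenerate. We replace the usual inner product by one that is built from $Z$ for a single customer, and take tensor products over the customers. The one-customer form is a storage function in the sense of Willems \cite{Wil}, as in the Kalman--Yakubovich--Popov lemma. Modified norms are also the main tool in hypocoercivity \cite{Vil}. Writing the many-customer form as a sum of one-customer forms follows an identity of Hermon and Salez \cite{HS} for the zero range process. We pass to general distributions by the method of stages \cite{Bar}.

In Section \ref{sec2} we derive the comparison of Laplace transforms, Theorem \ref{th1}. Section \ref{sec3} applies it to first passage times. Section \ref{sec4} treats relaxation times and the Erlang loss model, and Section \ref{sec5} treats networks with routing. The first-come first-served $M/G/m+G$ queue is not insensitive, and our results apply to it only until the first customer has to wait.

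\section{Transient distribution}\label{sec2}

There are $d$ classes of customers, and $N(t)$ is the vector of their numbers. It takes values in a set $\Omega\subset\mathbb Z_+^d$ that contains $n-e_i$ whenever it contains $n$ and $n_i>0$. In state $n$, class $i$ customers arrive at rate $\lambda_i(n)$, which is zero if $n+e_i\notin\Omega$. They receive a total service effort $\phi_i(n)$, which is positive exactly when $n_i>0$. Service requirements are independent, with distribution $G_i$ on $(0,\infty)$ in class $i$. By rescaling $\phi_i$ we may take their means to be $1$.

The discipline is symmetric in the sense of \cite{Kelly}. The class $i$ customers occupy positions $1,\dots,n_i$, and position $l$ receives a fraction $a_i(l,n)$ of the effort. An arrival who finds $n$ takes position $l$ with probability $a_i(l,n+e_i)$, and the other customers keep their relative order. We call $\phi_i(n)a_i(l,n)$ the speed of position $l$, and let $s\ge0$ be the infimum of all speeds. We assume that some positive probability distribution $\pi$ on $\Omega$ satisfies
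\begin{equation}\label{bal}
\pi(n)\lambda_i(n)=\pi(n+e_i)\phi_i(n+e_i)\quad(n+e_i\in\Omega),\qquad \sum_{n,i}\pi(n)\lambda_i(n)<\infty .
\end{equation}
The $M/G/m/m$ model has $d=1$, $\lambda(n)=\rho$ for $n<m$, $\phi(n)=n$ and equal sharing, so that $s=1$. Loss networks with fixed routes and the Engset model with exponential idle times also have $s=1$. Balanced processor sharing systems \cite{BP} are further examples. The \emph{Erlang A rates} are
\begin{equation}\label{erlA}
d=1,\qquad\lambda(n)=\rho,\qquad\phi(n)=\min\{n,m\}+\eta\max\{n-m,0\}.
\end{equation}
With exponential requirements they give the queue length process of the Erlang A model.

We use the classical insensitivity theorem in the following form. The system does not explode, and it has a stationary law under which $N$ has distribution $\pi$ and, given $N$, the residual requirements are independent with densities $1-G_i$. See \cite[Theorem 2]{Zach} for equal sharing, and \cite{Bar,Kelly,Sch,Zach} for other symmetric disciplines. We always start from this law, and write $E_n$ for the expectation given $N(0)=n$. Thus $E_0$ refers to an empty system.

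For bounded real $f$, $B\subset\Omega$ and $\theta>0$, let $\tau=\inf\{t\ge0:N(t)\in B\}$ and
\begin{equation}
P(t)f(n)=E_nf(N(t)),\qquad \hP_B(\theta)f(n)=E_n\int_0^\tau e^{-\theta t}f(N(t))\,dt .
\end{equation}
A superscript $\exp$ indicates that all $G_i$ are exponential. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $\ell^2(\pi)$.

A \emph{slot} is a triple $p=(n,i,l)$ with $n+e_i\in\Omega$ and $1\le l\le n_i+1$. Put
\begin{equation}\label{slot}
F_p=\pi(n)\lambda_i(n)a_i(l,n+e_i),\qquad \nabla_pv=v(n+e_i)-v(n),\qquad \Ec(v)=\sum_pF_p(\nabla_pv)^2 .
\end{equation}
The exponential model is a reversible Markov chain with Dirichlet form $\Ec$. If $\Omega\setminus B$ is finite, then completing the square gives, for $\kappa>0$,
\begin{equation}\label{var}
\kappa\langle f,\hP^{\exp}_B(\kappa\theta)f\rangle=\max_{v=0\text{ on }B}\Big\{2\langle f,v\rangle-\theta\|v\|^2-\frac1\kappa\,\Ec(v)\Big\}.
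\end{equation}

With several classes, $\kappa_-$ and $\kappa_+$ denote the smallest and the largest of the respective constants in \eqref{Z}. We first record their properties for one distribution $G$. Since $Z=(\hG-1+z)/[z(1-\hG)]$, along the real axis we have $Z(0^+)=(1+c^2)/2$ and $Z(+\infty)=1$. The function $(1+\hG)/[2(1-\hG)]$ has positive real part and is asymptotic to $1/z$ as $z\downarrow0$. By Julia's lemma its real part is at least $\Ree(1/z)$, which says that $\Ree Z\ge\frac12$. Hence
\begin{equation}\label{kap}
\kappa_-\ge\tfrac12,\qquad \sup|Z|\le\kappa_+\le2\sup|Z|^2 .
\end{equation}
Cram\'er's condition is
\begin{equation}\label{C}
\limsup_{\omega\to\infty}|\hG(i\omega)|<1 .
\end{equation}
It holds if $G$ has a nonzero absolutely continuous part, and it implies $|\hG(i\omega)|<1$ for $\omega\ne0$. If it fails, then along some sequence $\omega\to\infty$ the variable $e^{-i\omega S}$ tends in probability to a constant of modulus one. Passing to suitable integer multiples, we find
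\begin{equation}\label{notC}
\omega_k\to\infty\quad\text{with}\quad\hG(i\omega_k)\to1 .
\end{equation}
So if $Z$ is bounded, then $c^2<\infty$ and \eqref{C} holds. Conversely, $c^2<\infty$ gives $Z(z)\to(1+c^2)/2$ as $z\to0$ with $\Ree z\ge0$. Moreover
\[
1-\Ree\hG(x+i\omega)\ge\max\Big\{1-\hG(x),\ \tfrac12\big(1-\Ree\hG(i\omega)\big)\Big\},\qquad x\ge0,
\]
and under \eqref{C} the right side is bounded below outside any neighborhood of the origin. Thus $\kappa_+<\infty$ if and only if $c^2<\infty$ and \eqref{C} holds.

We now begin the comparison. Fix $\eps>0$ and replace each requirement $S$ by $K$ exponential phases of mean $\eps$, where $K$ is Poisson with mean $S/\eps$ given $S$. A customer with $K=0$ leaves at once. An initial residual requirement $S'$ is replaced by one phase plus a Poisson number, with mean $S'/\eps$, of further phases. The \emph{coordinate} of a customer is the number of phases that remain after the current one. Initially the coordinates are independent, with distribution
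\[
\nu_k=\eps\Prob[K>k],\qquad k\ge0,
\]
which depends on the class. Since $g(\xi)=E\xi^K=\hG((1-\xi)/\eps)$ and $\sum_k\nu_k\xi^k=\eps(1-g(\xi))/(1-\xi)$, we have
\begin{equation}\label{Psi}
\Psi(\xi):=\frac{1-\xi\sum_k\nu_k\xi^k}{1-g(\xi)}=Z\Big(\frac{1-\xi}{\eps}\Big)+\eps .
\end{equation}
This identity is the reason for the choice of phases.

To serve the later sections as well, we fix $\delta\ge0$ and a nonnegative real quadratic form $\chi(x,j)$ in two variables, extended to complex arguments as a Hermitian form. We suppose that, for every class,
\begin{equation}\label{H}
Z\text{ continues analytically to }\Ree z>-\delta,\text{ and there }\ \chi(Z+\eps,1)\le\Ree Z+\eps .
\end{equation}
With $R=1+\eps\delta$, it follows that $\Psi$ is analytic for $|\xi|<R$ and satisfies $\chi(\Psi,1)\le\Ree\Psi$ there.

Consider first a single customer. Let $\Vc$ be the space of real sequences $w(0),w(1),\dots$ that are eventually constant. Let $Tw(k)=w(k+1)$ and $\nu(w)=\sum_k\nu_kw(k)$, and define
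\begin{equation}\label{JD}
Jw=Ew(K)-w(0)=\eps^{-1}\nu(Tw-w),\qquad Dw=\nu(Tw)-w(0).
\end{equation}
The two expressions for $J$ agree by summation by parts. We introduce the quadratic forms
\begin{equation}\label{q}
\sigma(w)=Dw\cdot Jw-\chi(Dw,Jw),\qquad q(w)=2\eps\sum_{r\ge0}R^{-2r-1}\sigma(T^rw),
\end{equation}
and write $q(v,w)$ for the symmetric bilinear form of $q$. The sum is finite, and $q(1,w)=0$, because $J$ and $D$ vanish on constants.

We claim that $q\ge0$. After subtracting a constant, $w$ has finite support. The sequences $j_r=JT^rw$ and $x_r=DT^rw$ are then $j=(g(T)-1)w$ and $x=(T\sum_k\nu_kT^k-1)w$. Hence $x=\Psi(T)j$, where all power series in $T$ terminate. Put $\hat\jmath(\xi)=\sum_{r\ge0}j_r\xi^{-r}$. For $r\ge0$, $x_r$ is the coefficient of $\xi^{-r}$ in $\Psi\hat\jmath$. For $r<0$, define $x_r$ by the same rule and set $j_r=0$. For $0<R'<R$, Parseval's formula gives
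\[
\sum_{r\in\mathbb Z}(R')^{-2r}\big[x_rj_r-\chi(x_r,j_r)\big]
=\frac1{2\pi}\int_{|\xi|=R'}\big[\Ree\Psi-\chi(\Psi,1)\big]\,|\hat\jmath|^2\,d\arg\xi\ \ge0 .
\]
The terms with $r<0$ are nonpositive. Dropping them and letting $R'\uparrow R$ proves the claim.

By \eqref{q}, $q(w)=2\eps R^{-1}\sigma(w)+R^{-2}q(Tw)$. Since $q\ge0$,
\[
q(w,Tw)\le\tfrac12\big[Rq(w)+R^{-1}q(Tw)\big]=\eps\sigma(w)+R^{-1}q(Tw).
\]
As $1-R^{-1}=\eps\delta/R$, this rearranges to the one-customer inequality
\begin{equation}\label{one}
Jw\cdot Dw+\eps^{-1}q(Tw-w,Tw)\ \ge\ \chi(Dw,Jw)+\frac\delta R\,q(Tw).
\end{equation}

Next consider the whole phase system. It is a Markov chain, whose state consists of $n$ and the coordinates of the customers in all positions. Let $L$ be its generator. Let $\Ac$ be the space of real functions of the state that vanish outside a finite set of occupancies, and that have a \emph{threshold} $M$, meaning that they are unchanged when each coordinate $k$ is replaced by $\min\{k,M\}$. The restriction $u_n$ of $u\in\Ac$ to occupancy $n$ belongs to the algebraic tensor product $\Ac_n$ of copies of $\Vc$, one for each customer. We give each factor the form $\nu(v)\nu(w)+q(v,w)$ of its class, and let $[\cdot,\cdot]_n$ be the tensor product of these forms. Then
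\begin{equation}\label{form}
[u,v]=\sum_n\pi(n)[u_n,v_n]_n
\end{equation}
is positive semidefinite on $\Ac$.

Let $\bar u(n)=[u_n,1]_n$, which is the mean of $u_n$ under independent coordinates with laws $\nu$. Expanding the tensor product gives $[u_n,u_n]_n=\sum_Iq_I(u_n)$. Here $I$ runs over the subsets of the customers, and $q_I$ uses $q$ for the customers in $I$ and $\nu(\cdot)\nu(\cdot)$ for the others. Each $q_I$ is nonnegative, and $q_\emptyset(u_n)=\bar u(n)^2$. In particular
\begin{equation}\label{proj}
[u,u]\ge\|\bar u\|^2,\qquad [u,v]=\langle\bar u,v\rangle\quad\text{if $v$ depends only on $n$.}
\end{equation}

For a slot $p=(n,i,l)$ and $k\ge0$, let $u_p(k)\in\Ac_n$ be the value of $u$ after a class $i$ customer with $k$ phases in total is inserted in position $l$. Thus $u_p(0)=u_n$, and $Tu_p$ is $u_{n+e_i}$ with the coordinate of position $l$ singled out. Arrivals to the slot contribute $\lambda_i(n)a_i(l,n+e_i)Ju_p$ to $(Lu)_n$. Phase completions in the slot contribute $\phi_i(n+e_i)a_i(l,n+e_i)\,\eps^{-1}(u_p-Tu_p)$ to $(Lu)_{n+e_i}$. By \eqref{bal}, both rates become $F_p$ when multiplied by the weights in \eqref{form}. Let $q_p$ be the tensor product of $q$, for the inserted customer, with $[\cdot,\cdot]_n$. Using \eqref{JD} we obtain
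\begin{equation}\label{ident}
-[Lu,v]=\sum_pF_p\Big\{[Ju_p,Dv_p]_n+\eps^{-1}q_p(Tu_p-u_p,Tv_p)\Big\}.
\end{equation}

The elements $u_p(k)$ span a finite-dimensional subspace of $\Ac_n$. So we can write
\[
u_p(k)=\bar u_p(k)\cdot1+\sum_\iota w_\iota(k)\psi_\iota,
\]
where $\bar u_p(k)=[u_p(k),1]_n$, the $w_\iota$ are in $\Vc$, and $1,\psi_1,\psi_2,\dots$ are orthogonal for $[\cdot,\cdot]_n$. Note that $D\bar u_p=\nabla_p\bar u$, and put $j_p=J\bar u_p$. If $v$ depends only on $n$, then $Tv_p$ is constant and \eqref{ident} becomes
\begin{equation}\label{flow}
-[Lu,v]=\sum_pF_p\,j_p\nabla_pv .
\end{equation}
If $v=u$, the term in braces in \eqref{ident} is a sum, with nonnegative weights, of the left sides of \eqref{one} for $\bar u_p$ and for the $w_\iota$. It is therefore at least $\chi(\nabla_p\bar u,j_p)+(\delta/R)q_p(Tu_p,Tu_p)$. Furthermore $F_p$ is $\pi(n+e_i)$ times the speed of the inserted customer, and $q_p(Tu_p,Tu_p)$ is the sum of $q_I(u_{n+e_i})$ over the sets $I$ containing that customer. Every nonempty $I$ is counted at least once in the sum over slots. We arrive at the basic inequality
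\begin{equation}\label{key}
-[Lu,u]\ \ge\ \sum_pF_p\,\chi(\nabla_p\bar u,j_p)+\frac{\delta s}{R}\Big([u,u]-\|\bar u\|^2\Big),\qquad u\in\Ac .
\end{equation}

We apply this to the Laplace transform. Suppose that $\Omega\setminus B$ is finite and, without loss, that $f=0$ on $B$. Let $L_B$ be the generator killed on $B$. Then $[L_Bu,v]=[Lu,v]$ when $u$ and $v$ vanish on $B$. For large $\Lambda$, the operator $W=1+L_B/\Lambda$ is substochastic, and it raises thresholds by at most one. On sequences with threshold $M$, the one-customer form is integration against a signed measure of total variation $O(M+1)$. Hence, with $C$ independent of $M$,
\begin{equation}\label{poly}
[W^Mf,W^Mf]\le C(M+1)^C .
\end{equation}
The functions $u^M=\sum_{k<M}\Lambda^k(\theta+\Lambda)^{-k-1}W^kf$ lie in $\Ac$, converge uniformly to $(\theta-L_B)^{-1}f$, and satisfy
\[
(\theta-L_B)u^M=f-\Big(\frac{\Lambda}{\theta+\Lambda}\Big)^MW^Mf .
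\]
By \eqref{poly}, they are bounded in the seminorm of $[\cdot,\cdot]$, and the last term tends to zero in that seminorm. Let $h$ and $j_p$ be the limits of $\bar u^M$ and $J\bar u^M_p$. Then $h$ is the phase system's version of $\hP_B(\theta)f$. We pair the last equation with $u^M$, and with any $v$ on $\Omega$ that vanishes on $B$. Letting $M\to\infty$ and using \eqref{proj}, \eqref{flow} and \eqref{key}, we get
\begin{align}
\langle f,h\rangle&\ge\theta\|h\|^2+\sum_pF_p\,\chi(\nabla_ph,j_p),\label{res1}\\
\langle f,v\rangle&=\theta\langle h,v\rangle+\sum_pF_p\,j_p\nabla_pv .\label{res2}
\end{align}
Neither $h$ nor $j_p$ depends on $\chi$, and we now make two choices of $\chi$, both with $\delta=0$.

First take $\chi=x^2/(\kappa_++\eps)$. By \eqref{Z}, $Z$ lies in the closed disc with diameter $[0,\kappa_+]$. So $Z+\eps$ lies in the disc with diameter $[0,\kappa_++\eps]$, which is \eqref{H}. Then \eqref{res1} gives
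\begin{equation}\label{up}
\langle f,h\rangle\le2\langle f,h\rangle-\theta\|h\|^2-\frac{\Ec(h)}{\kappa_++\eps},
\end{equation}
and this is at most the maximum in \eqref{var} with $\kappa=\kappa_++\eps$. Next take $\chi=\kappa_-j^2$, for which \eqref{H} is immediate. By \eqref{res2} and then \eqref{res1}, every $v$ that vanishes on $B$ satisfies
\begin{align}\label{low}
2\langle f,v\rangle-\theta\|v\|^2-\frac{\Ec(v)}{\kappa_-}
&=\theta\big(2\langle h,v\rangle-\|v\|^2\big)+\sum_pF_p\Big(2j_p\nabla_pv-\frac{(\nabla_pv)^2}{\kappa_-}\Big)\\
&\le\theta\|h\|^2+\kappa_-\sum_pF_p\,j_p^2\ \le\ \langle f,h\rangle .\notag
\end{align}

It remains to remove the phases and the restriction on $B$. Up to time $\tau$ the arrival rates are bounded. We construct the original system and the phase systems from the same Poisson streams of potential arrivals, with common uniform variables deciding acceptance and position. As $\eps\to0$, the total length of each customer's phases tends in probability to that customer's original requirement.

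In the original system, almost surely no two events coincide. Indeed, a Poisson epoch does not fall on a departure time determined by the past. Two simultaneous departures would force two residual requirements to be in the ratio of their speeds at some rational time, and this has probability zero because the stationary residuals have a joint density. For the same reasons there is almost surely no event at any given time.

A bounded interval contains finitely many events. By induction over these, a small change in the requirements preserves their order and moves their times only slightly. Hence, for each $t$, the phase system and the original system, both stopped on reaching $B$, have the same occupancy at time $t$ with probability tending to one. So $h\to\hP_B(\theta)f$ as $\eps\to0$. Finally, for arbitrary $B$ we exhaust $\Omega\setminus B$ by finite sets. The exit times increase to $\tau$ because there is no explosion, and dominated convergence applies to both models. With \eqref{var}, \eqref{up} and \eqref{low} we have proved the following.

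\begin{theorem}\label{th1}
For every system satisfying \eqref{bal}, every $B\subset\Omega$, every bounded real $f$ and every $\theta>0$,
\begin{equation}\label{main}
\kappa_-\big\langle f,\hP^{\exp}_B(\kappa_-\theta)f\big\rangle\ \le\ \big\langle f,\hP_B(\theta)f\big\rangle\ \le\ \kappa_+\big\langle f,\hP^{\exp}_B(\kappa_+\theta)f\big\rangle .
\end{equation}
The lower bound holds for all service time distributions, and $\kappa_-\ge\frac12$. The upper bound holds when $\kappa_+<\infty$, that is, when every $G_i$ has finite variance and satisfies \eqref{C}.
\end{theorem}

The outer terms belong to the exponential model with all rates divided by $\kappa_\mp$. For $B=\emptyset$ and $\pi(f)=0$, the middle term is the transform of the stationary autocovariance of $f(N(t))$. Taking $B=\emptyset$ and an indicator for $f$ gives the next statement.

\begin{corollary}\label{cor1}
Let $\hP_n(\theta)=\int_0^\infty e^{-\theta t}\Prob[N(t)=n\mid N(0)=n]\,dt$. Then
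\[
\kappa_-\hP^{\exp}_n(\kappa_-\theta)\le\hP_n(\theta)\le\kappa_+\hP^{\exp}_n(\kappa_+\theta).
\]
For the rates \eqref{erlA} and for the loss model, $\hP_n^{\exp}$ is given by \cite[Theorems 1 and 2, Corollary 4]{KvL}, with the numbering of the arXiv version.
\end{corollary}

To see how sharp \eqref{main} is, consider the $M/G/1/1$ system. A renewal argument gives
\begin{equation}\label{single}
\hP_0(\theta)=\frac1{\theta+\rho(1-\hG(\theta))},
\end{equation}
and so $\langle f,\hP_\emptyset(\theta)f\rangle=\|f\|^2/[\theta+(1+\rho)/Z(\theta)]$ when $\pi(f)=0$. Here \eqref{main} says precisely that $\kappa_-\le Z(\theta)\le\kappa_+$. Each constant is therefore best possible whenever it is approached by $Z$ on the real axis. For constant service times $Z(0^+)=\frac12$, so the universal lower constant $\frac12$ cannot be increased. For the Erlang distribution with two stages, $Z(z)=(3+z)/(4+z)$, and $\kappa_-=\frac34$ and $\kappa_+=1$ are both best possible. The same is true for all mixtures of exponentials.

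\begin{corollary}\label{cor2}
If $G$ is a mixture of exponential distributions with $c^2<\infty$, then $\kappa_-=1$ and $\kappa_+=(1+c^2)/2$, and neither constant in \eqref{main} can be improved.
\end{corollary}

To verify this, note that the density $1-G$ is that of an exponential variable with a random rate $\mu$. Here $E\mu=1$ and $E\mu^{-1}=(1+c^2)/2$. Put $Y=1/(\mu+z)$. Then $1-\hG=zE[\mu Y]$ and $Z=EY/E[\mu Y]$. Since $E\overline Y=E[(\mu+z)|Y|^2]$, we find
\begin{equation}\label{hyp}
\frac1Z=\frac1{EY}-z=\frac{E[\mu|Y|^2]+z\,(E|Y|^2-|EY|^2)}{|EY|^2}.
\end{equation}
For $\Ree z>0$ this gives $\Ree(1/Z)\ge E[\mu|Y|^2]/|EY|^2$. By the Cauchy--Schwarz inequality, the right side is at least $1/E\mu^{-1}$. It is also at least $|E[\mu Y]|^2/|EY|^2=|Z|^{-2}$, which means that $\Ree Z\ge1$. The two bounds are approached as $z\downarrow0$ and as $z\to+\infty$, respectively.

\section{First passage times}\label{sec3}

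We now take $f=1$ in Theorem \ref{th1}. With the system started in its stationary law,
\[
\langle1,\hP_B(\theta)1\rangle=\frac{1-Ee^{-\theta\tau}}{\theta},\qquad
\kappa\langle1,\hP^{\exp}_B(\kappa\theta)1\rangle=\frac{1-Ee^{-\theta\kappa\tau^{\exp}}}{\theta}.
\]
These expressions increase to $E\tau$ and $\kappa E\tau^{\exp}$ as $\theta\downarrow0$. We thus obtain the following result, in which the bounds involving $\kappa_+$ are again asserted when $\kappa_+<\infty$.

\begin{theorem}\label{th2}
For every system satisfying \eqref{bal} and every $B\subset\Omega$, the first passage time from stationarity to $B$ satisfies
\begin{equation}\label{fpt}
Ee^{-\theta\kappa_+\tau^{\exp}}\le Ee^{-\theta\tau}\le Ee^{-\theta\kappa_-\tau^{\exp}},\qquad\theta>0,
\end{equation}
and $\kappa_-E\tau^{\exp}\le E\tau\le\kappa_+E\tau^{\exp}$.
\end{theorem}

In particular, no choice of service time distributions can reduce the mean time to congestion by more than half. The constants do not depend on how rare the set $B$ is. So in any sequence of systems with fixed $G_i$ and $\kappa_+<\infty$, the mean first passage time has the same order of magnitude as under exponential service, including polynomial prefactors. For the rates \eqref{erlA} and $B=\{n\ge n_*\}$ with $n_*>m$, the outer terms of \eqref{fpt} are averages over $\pi$ of the transforms in \cite[Theorem 3]{KvL}.

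Theorem \ref{th2} also gives the time until delays begin in an ordinary many-server queue. Let $\pi_j=e^{-\rho}\rho^j/j!$ and $\Pi_j=\pi_0+\dots+\pi_j$.

\begin{corollary}\label{cor3}
Consider an $M/G/m+G$ queue with arrival rate $\rho$ and any patience distribution. Suppose that initially nobody waits, that $j\le m$ servers are busy with probability $\pi_j/\Pi_m$, and that the residual service times are independent with density $1-G$. Then the mean time until an arrival first finds all servers busy lies between $\kappa_-t_m$ and $\kappa_+t_m$, where
\begin{equation}\label{tm}
t_m=\frac1{\rho\,\Pi_m}\sum_{j=0}^m\frac{\Pi_j^2}{\pi_j}.
\end{equation}
\end{corollary}

Up to that time the system behaves as an $M/G/\infty$ queue. We apply Theorem \ref{th2} to this queue with $B=\{n>m\}$, and divide by $\Pi_m$ to condition on $N(0)\le m$. In the $M/M/\infty$ queue the mean passage time from $j$ to $j+1$ is $\Pi_j/(\rho\pi_j)$. This step is needed when $N(0)\le j$, which has probability $\Pi_j$, and summing over $j$ gives \eqref{tm}.

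In the Halfin--Whitt regime $\rho=m-\beta\sqrt m$, the local limit theorem gives
\[
t_m\to\frac1{\Phi(\beta)}\int_{-\infty}^\beta\frac{\Phi(x)^2}{\Phi'(x)}\,dx,
\]
where $\Phi$ is the standard normal distribution function. The limit may be taken inside the sum because $\Pi_j/\pi_j$ increases with $j$.

\section{Relaxation times}\label{sec4}

Let $\gamma$ be the spectral gap of the exponential model, that is, the infimum of $\Ec(v)/\Var_\pi(v)$ over nonconstant $v$ of finite support. For $\delta\ge0$, let $\kappa(\delta)$ be the least $\kappa$ such that, for every class, $Z$ continues analytically to $\Ree z>-\delta$ and satisfies $|Z|^2\le\kappa\Ree Z$ there. We set $\kappa(\delta)=\infty$ if there is no such $\kappa$. Thus $\kappa(0)=\kappa_+$.

Suppose that $G$ satisfies \eqref{C} and has an exponential moment. Then $Z$ is analytic near $0$, and $\hG'$ is bounded on some half-plane $\Ree z>-\delta_0$. The lower bound for $|1-\hG|$ away from the origin, found in Section \ref{sec2}, therefore extends slightly to the left of the imaginary axis. So $Z$ is bounded and analytic on some half-plane $\Ree z>-\delta_1$. By Cauchy's estimate, $Z'$ is bounded for $\Ree z\ge-\delta_1/2$, and hence
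\begin{equation}\label{ext}
\inf_{\Ree z>-\delta}\Ree Z(z)\ge\inf_{\Ree z>0}\Ree Z(z)-O(\delta),\qquad\delta\downarrow0 .
\end{equation}
In view of \eqref{kap}, $\kappa(\delta)<\infty$ for small $\delta>0$.

Whenever $\kappa(\delta)<\infty$, condition \eqref{H} holds with $\chi=x^2/(\kappa(\delta)+\eps)$. Then \eqref{key} and the definition of $\gamma$ give
\begin{equation}\label{diss}
-[Lu,u]\ge\alpha_\eps\big([u,u]-\pi(\bar u)^2\big),\qquad
\alpha_\eps=\min\Big\{\frac\gamma{\kappa(\delta)+\eps},\frac{\delta s}R\Big\}.
\end{equation}
Let $f$ be bounded with $\pi(f)=0$. Take $B$ with finite complement, let $f_B$ be $f$ with its values on $B$ set to zero, and put
\[
u^M_t=e^{-\Lambda t}\sum_{k\le M}\frac{(\Lambda t)^k}{k!}W^kf_B .
\]
These functions lie in $\Ac$, converge uniformly to $u_t=e^{tL_B}f_B$, and satisfy
\[
\frac d{dt}u_t^M=L_Bu^M_t-\Lambda e^{-\Lambda t}\frac{(\Lambda t)^M}{M!}W^{M+1}f_B .
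\]
By \eqref{poly}, on bounded time intervals $u^M_t$ is bounded in seminorm and the last term tends to zero in seminorm. We apply \eqref{diss} and Gronwall's lemma to $[u_t^M,u_t^M]$, use \eqref{proj}, and let $M\to\infty$. This gives
\begin{equation}\label{gron}
\|\bar u_t\|^2\le e^{-2\alpha_\eps t}\|f\|^2+2\alpha_\eps\int_0^te^{-2\alpha_\eps(t-t')}\pi(\bar u_{t'})^2\,dt' .
\end{equation}
Now let $\eps\to0$ and then $B\downarrow\emptyset$. As in Section \ref{sec2}, $\bar u_t\to P(t)f$ boundedly and pointwise. The integral in \eqref{gron} vanishes in the limit, since $\pi(P(t')f)=\pi(f)=0$.

If we only know that $\kappa_+<\infty$, we integrate \eqref{key} with $\delta=0$ in the same way. We find
\[
2\gamma\int_0^t\Var_\pi(\bar u_{t'})\,dt'\le(\kappa_++\eps)\|f\|^2,
\]
and pass to the same limits.

In the other direction, suppose that $\|P(t)f\|\le e^{-\alpha t}\|f\|$ for all $t$ and all bounded $f$ with $\pi(f)=0$. Take $f=v-\pi(v)$, with $v$ nonconstant and of finite support. The lower bound in \eqref{main}, and Jensen's inequality for the spectral measure of $f$ in the exponential model, give
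\[
\frac{\|f\|^2}{\theta+\alpha}\ge\langle f,\hP_\emptyset(\theta)f\rangle\ge\frac{\|f\|^2}{\theta+\Ec(v)/(\kappa_-\Var_\pi(v))}.
\]
Hence $\alpha\le\gamma/\kappa_-$. We collect these results.

\begin{theorem}\label{th3}
Consider a system satisfying \eqref{bal}, and let $f$ be bounded with $\pi(f)=0$. For every $\delta>0$ with $\kappa(\delta)<\infty$,
\begin{equation}\label{decay}
\|P(t)f\|\le e^{-\alpha t}\|f\|\quad(t\ge0),\qquad\alpha=\min\Big\{\frac\gamma{\kappa(\delta)},\ \delta s\Big\}.
\end{equation}
Such a $\delta$ exists if every $G_i$ has an exponential moment and satisfies \eqref{C}. No $\alpha>\gamma/\kappa_-$ satisfies the inequality in \eqref{decay} for all such $f$. If $\kappa_+<\infty$ and $\gamma>0$, then, without any condition on exponential moments or on speeds,
\begin{equation}
\int_0^\infty\|P(t)f\|^2\,dt\le\frac{\kappa_+}{2\gamma}\,\|f\|^2 .
\end{equation}
\end{theorem}

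For a loss network $s=1$, and so the relaxation time is at most a constant, depending only on the $G_i$, times $1+1/\gamma$. Applying \eqref{decay} to a centered function with values $\pm1$ gives, for each $n_0\in\Omega$,
\begin{equation}\label{tv}
\sum_n\big|\Prob[N(t)=n\mid N(0)=n_0]-\pi(n)\big|\le\frac{e^{-\alpha t}}{\sqrt{\pi(n_0)}} .
\end{equation}

We now specialize to one class and put
\[
\alpha(G)=\sup_{\delta>0}\min\{\delta,1/\kappa(\delta)\}.
\]
The standard coupling bound for birth-death processes (see \cite{Chen}) states that
\[
\gamma\ge\inf_{n:\,n+1\in\Omega}\big\{\lambda(n)-\lambda(n+1)+\phi(n+1)-\phi(n)\big\}.
\]
It gives $\gamma\ge1$ for the loss, Engset and infinite-server models. For the rates \eqref{erlA} with equal sharing, both $\gamma$ and $s$ are at least $\min\{1,\eta\}$.

\begin{corollary}\label{cor4}
For the $M/G/m/m$, Engset and $M/G/\infty$ models, \eqref{decay} and \eqref{tv} hold with $\alpha=\alpha(G)$. For the Erlang A rates \eqref{erlA} with equal sharing they hold with $\alpha=\min\{1,\eta\}\,\alpha(G)$. These rates do not depend on $m$ or $\rho$.
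\end{corollary}

For the Erlang distribution with two stages, $1/Z=1+1/(3+z)$, so that $\alpha(G)=1$. For a mixture of exponentials whose rates have infimum $\mu_0>0$, we apply \eqref{hyp} with $\mu-\mu_0$ and $z+\mu_0$ in place of $\mu$ and $z$. This shows that $\Ree(1/Z)\ge\mu_0$ for $\Ree z>-\mu_0$, and so $\alpha(G)\ge\mu_0$. In both cases no larger constant is possible in Corollary \ref{cor4}. For two stages it is excluded by the $M/G/1/1$ system with $\rho\downarrow0$, whose autocorrelation then tends to $\int_t^\infty(1-G)=1-t+o(t)$. For mixtures it is excluded by the $M/G/\infty$ queue, whose autocorrelation $\int_t^\infty(1-G)$ decays at rate $\mu_0$.

Finally, we show that the two conditions on $G$ cannot be weakened, even if the constant in front of the exponential may depend on the system. Suppose that, for some $\alpha>0$ and every $\rho>0$, the initially empty $M/G/1/1$ system satisfies $\Prob[N(t)=0]=1/(1+\rho)+O(e^{-\alpha t})$. Put $\Theta(\theta)=\theta/(1-\hG(\theta))$. By \eqref{single},
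\[
\theta\hP_0(\theta)=\frac{\Theta(\theta)}{\Theta(\theta)+\rho}.
\]
For every $\rho>0$ this function continues analytically to $\Ree\theta>-\alpha$, with value $1/(1+\rho)$ at $0$. Hence $\Theta$ continues meromorphically to this half-plane, has $\Theta(0)=1$, and takes no negative value there. It then has no poles, since near a pole it would take every sufficiently large value.

It follows that $1-\hG=\theta/\Theta$ is analytic near $0$. By the Landau--Pringsheim theorem, $G$ has an exponential moment. So for some $\alpha'\in(0,\alpha]$ the transform $\hG$ converges for $\Ree\theta>-\alpha'$, and $1-\hG$ has no zero there other than $0$.

If \eqref{C} failed, then $e^{-i\omega_kS}\to1$ in probability for the sequence in \eqref{notC}. Thus $1-\hG(i\omega_k+z)\to1-\hG(z)$ uniformly for $|z|\le\alpha'/2$. By Hurwitz's theorem, $1-\hG$ would have zeros near $i\omega_k$ for large $k$, which is a contradiction. Together with Corollary \ref{cor4}, this proves the following quantitative form of Sevastyanov's theorem.

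\begin{theorem}\label{th4}
For a service time distribution $G$ with mean $1$, the following are equivalent.
\begin{enumerate}
\item[(i)] There is an $\alpha>0$ such that, for all $m$ and $\rho$, the number of busy servers in the initially empty $M/G/m/m$ system converges to Erlang's distribution with error $O(e^{-\alpha t})$. The implied constant may depend on $m$ and $\rho$.
\item[(ii)] $G$ has an exponential moment and satisfies Cram\'er's condition \eqref{C}.
\end{enumerate}
In that case $\alpha(G)>0$, and \eqref{decay} and \eqref{tv} hold with $\alpha=\alpha(G)$ for all $m$ and $\rho$.
\end{theorem}

\section{Networks with routing}\label{sec5}

Here we allow customers to change class, as in open and closed Whittle networks. We follow the formulation of \cite{Zach}. Let $\Omega$ be any subset of $\mathbb Z_+^d$, and let index $0$ denote the outside, with $e_0=0$. The exponential model jumps from $n$ to $n-e_i+e_j\in\Omega$ at rate $\phi_{ij}(n)$, for $0\le i,j\le d$, with $\phi_{00}=0$.

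In the general model, class $j$ arrivals occur at rate $\phi_{0j}(n)$. Class $i\ge1$ receives the effort $\phi_i(n)=\sum_j\phi_{ij}(n)$, which is positive exactly when $n_i>0$. A customer who completes service in class $i$ moves to class $j$ with probability $\phi_{ij}(n)/\phi_i(n)$. If $j\ne0$, this customer draws a new requirement and takes a position as an arrival would.

For $n\in\mathbb Z_+^d$ put $F_{ij}(n)=\pi(n+e_i)\phi_{ij}(n+e_i)$, read as zero if $n+e_i\notin\Omega$. We replace \eqref{bal} by partial balance,
\begin{equation}\label{pb}
F_i(n):=\sum_jF_{ij}(n)=\sum_jF_{ji}(n),\qquad\sum_{n,i}F_i(n)<\infty .
\end{equation}
The insensitivity theorem quoted in Section \ref{sec2} holds under \eqref{pb}. The exponential model has Dirichlet form
\[
\Ec(v)=\tfrac12\sum_{n,i,j}F_{ij}(n)\big(v(n+e_j)-v(n+e_i)\big)^2 ,
\]
and we define $\gamma$ from $\Ec$ as before. This model need not be reversible. We let the superscript $\mathrm{sym}$ refer to the reversible chain with the same $\pi$ and $\Ec$.

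Assume that every $G_i$ has finite variance and satisfies \eqref{C}. Then $Z$ is bounded and continuous for $\Ree z\ge0$, with $Z(0)=(1+c^2)/2>\frac12$ and
\[
\Ree Z(i\omega)=\frac12+\frac{1-|\hG(i\omega)|^2}{2|1-\hG(i\omega)|^2},\qquad\omega\ne0 .
\]
So the infimum of $\Ree Z$ on the imaginary axis exceeds $\frac12$. By the minimum principle for bounded harmonic functions, the same holds on the half-plane. Hence there is $b\in(0,\frac12]$, depending only on the $G_i$, such that \eqref{H} holds with $\delta=0$, for all $\eps\le1$, for the form
\begin{equation}\label{chi}
\chi(x,j)=(\tfrac12+b)j^2+b(x-j)^2 .
\end{equation}
If the $G_i$ also have exponential moments, then by \eqref{ext} we can choose $b$ so that this holds with some $\delta>0$.

We use the phase system and the form $[\cdot,\cdot]$ of Section \ref{sec2}. A customer who draws $K=0$ is routed again at once. Fix the occupancy $n$ of all customers but one. The remaining customer is either outside, $p=0$, or in a slot $p=(i,l)$. Put $F_p=F_0(n)$ in the first case and $F_p=F_i(n)a_i(l,n+e_i)$ in the second, and discard those $p$ with $F_p=0$. Let $\Gamma$ be the transition matrix of the routing among the $p$. By \eqref{pb}, the weights $F_p$ are invariant for $\Gamma$.

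For slots $p$ and $k\ge1$ we define $u_p(k)$ as before. The values on entering and on leaving a slot are determined by
\[
A_0=u_n,\qquad A_p=Eu_p(K),\qquad u_p(0)=(\Gamma A)_p .
\]
This linear system has a unique solution, because $\Prob[K=0]<1$. Put $J_p=A_p-(\Gamma A)_p$ for all $p$. For slots, $J_p=Ju_p$ and we put $X_p=\nu(Tu_p)$. For $p=0$ we put $X_0=A_0$. The calculation that gave \eqref{ident} now shows that $-[Lu,u]$ is the sum over $n$ of
\begin{equation}\label{net}
\sum_pF_p[J_p,X_p]_n+\sum_{p\ne0}F_p\,\eps^{-1}q_p(Tu_p-u_p,Tu_p).
\end{equation}

Expanding in a common orthogonal basis that contains $1$, we may treat all quantities as scalars. Let $Y_p=X_p-A_p$. For slots we have $Y_p=Du_p-J_p$ and $X_p=Du_p+A_p-J_p$. By \eqref{one} and \eqref{chi}, the terms of \eqref{net} with index $p$ are then at least $F_p$ times
\[
J_pA_p-(\tfrac12-b)J_p^2+bY_p^2+\frac\delta R\,q(Tu_p).
\]
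Without its last term this bound also holds for $p=0$, where $Y_0=0$.

Let $\mathcal D(A)=\frac12\sum_{p,p'}F_p\Gamma_{pp'}(A_p-A_{p'})^2$. Invariance and Jensen's inequality give
\[
\sum_pF_pJ_pA_p=\mathcal D(A)\ge\tfrac12\sum_pF_pJ_p^2,\qquad
\mathcal D(X)\le2\mathcal D(A)+4\sum_pF_pY_p^2 .
\]
Apart from the terms with $\delta$, \eqref{net} is therefore at least
\[
2b\,\mathcal D(A)+b\sum_pF_pY_p^2\ \ge\ \frac b4\,\mathcal D(X).
\]
For the component along $1$ we have $X_{(i,l)}=\bar u(n+e_i)$ and $X_0=\bar u(n)$, so the sum of $\mathcal D(X)$ over $n$ is $\Ec(\bar u)$. The other components contribute nonnegative amounts. Treating the terms with $\delta$ as in Section \ref{sec2}, we get
\[
-[Lu,u]\ge\frac b4\,\Ec(\bar u)+\frac{\delta s}R\big([u,u]-\|\bar u\|^2\big).
\]
This is the inequality from which \eqref{up} and \eqref{gron} were derived, with $4/b$ in place of $\kappa_++\eps$ or $\kappa(\delta)+\eps$. Those derivations did not use reversibility. The limit $\eps\to0$ is also unchanged, once the routing decisions are made with common uniform variables. We have thus obtained our last result.

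\begin{theorem}\label{th5}
Let every $G_i$ have finite variance and satisfy \eqref{C}. There is a finite $\kappa_*$, depending only on the $G_i$, such that every network satisfying \eqref{pb} obeys
\[
\langle f,\hP_B(\theta)f\rangle\le\kappa_*\langle f,\hP^{\mathrm{sym}}_B(\kappa_*\theta)f\rangle,\qquad E\tau\le\kappa_*E\tau^{\mathrm{sym}},
\]
for all $B\subset\Omega$, all bounded real $f$ and all $\theta>0$. If the $G_i$ also have exponential moments, then $\kappa_*$ and $\delta>0$ can be chosen, depending only on the $G_i$, so that in addition \eqref{tv} and the inequality in \eqref{decay} hold for every such network with $\alpha=\min\{\gamma/\kappa_*,\delta s\}$.
\end{theorem}

\end{document}
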